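\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hX}{\widehat X}

\title{Irreducible representations for surgeries on composite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{A question about connected sums}

Let $K$ be a knot in $S^3$, and let $K(r)$ be the result of Dehn surgery with slope $r=p/q$, written in lowest terms with $q\ge1$. One says that $K(r)$ is \emph{$\SU(2)$-abelian} if every homomorphism
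\[
   \pi_1(K(r))\to \SU(2)
\]
has abelian image. For a non-trivial knot this cannot happen when $|r|\le 2$, by a theorem of Kronheimer and Mrowka \cite{KM-dehn}. It does happen for larger slopes, as the lens space surgeries on torus knots show.

It is expected that a \emph{composite} knot has no such surgeries at all. This would follow from a conjecture of Zhang \cite{Zhang}, and the question is raised explicitly by Bascap\`e \cite{Bascape}. He settles it for the sum of two torus knots, and for a sum $J\#J$ under a hypothesis on the Alexander polynomial of $J$.

The Alexander polynomial enters for the following reason. Set
\begin{equation}\label{eq:m}
   m=\begin{cases} |p|, & p \text{ odd},\\ |p|/2, & p \text{ even}.\end{cases}
\end{equation}
The abelian representations of $\pi_1(K(r))$ are all non-degenerate exactly when $\Delta_K$ has no zero among the $m$-th roots of unity \cite{Boyer-Nicas}. Under that hypothesis, Baldwin and Sivek show that an $\SU(2)$-abelian surgery is an instanton L-space \cite{BS-stein}, and Li and Ye show that a knot with such a surgery is prime \cite{Li-Ye}. So the question is about the degenerate slopes, and there are infinitely many of these as soon as $\Delta_K$ has a cyclotomic factor. If $K$ has a trefoil summand, for example, every slope with $12\mid p$ is degenerate.

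The purpose of this paper is to deal with degenerate slopes. We do not answer the question in every case. We do answer it for large classes of slopes with no hypothesis on the knot, and for large classes of knots with no hypothesis on the slope. For any given knot, what is left is an explicit finite set of slopes, and this set is empty unless $\Delta_K$ has a cyclotomic factor of a special kind.

\subsection{Summary of results}

\paragraph{Surgeries on composite knots.}
We write $\Phi_d$ for the $d$-th cyclotomic polynomial.

\begin{theorem}\label{thm:main}
Let $K=K_1\#K_2$ be a sum of two non-trivial knots, and let $g$ be its genus. Suppose that $K(p/q)$ is $\SU(2)$-abelian, and define $m$ by \eqref{eq:m}. Then $|p/q|>2$, and one of the following holds:
\begin{enumerate}
\item[(i)] $m$ is even, $q=1$, and $-e^{2\pi i/m}$ is a root of both $\Delta_{K_1}$ and $\Delta_{K_2}$;
\item[(ii)] $m$ is odd, $q\le 2g+3$, and $\Phi_m$ divides $\Delta_K$;
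\item[(iii)] $m$ is an odd multiple of $3$, $q=1$, and $\Phi_{m/3}$ divides both $\Delta_{K_1}$ and $\Delta_{K_2}$.
\end{enumerate}
\end{theorem}

Thus most of the divisors of $m$ are irrelevant. In particular the factors $\Phi_6,\Phi_{10},\Phi_{14},\dots$ never play a role.

\begin{corollary}\label{cor:cases}
Let $K$ be a composite knot of genus $g$. Then $\pi_1(K(p/q))$ has an irreducible representation in $\SU(2)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p$ is divisible by $4$ and $q\ge2$;
\item[(b)] $q\ge 2g+4$;
\item[(c)] $\Delta_K$ has no factor $\Phi_d$ with $d\not\equiv2\pmod 4$;
\item[(d)] every prime summand of $K$ has genus at most $3$, and $p/q\ne\pm24$.
\end{enumerate}
\end{corollary}

If we allow representations in $\SO(3)$, then all even numerators can be treated.

\begin{theorem}\label{thm:SO3}
If $K$ is composite and $p$ is even, then $\pi_1(K(p/q))$ has a representation in $\SO(3)$ with non-abelian image.
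\end{theorem}

\paragraph{Curves in the pillowcase.}
These results rest on a theorem about arbitrary knots. We regard $\SU(2)$ as the unit quaternions. An irreducible representation $\rho$ of the knot group can be conjugated so that its values on the meridian and longitude are
\[
   \rho(\mu)=e^{i\alpha},\qquad \rho(\lambda)=e^{i\beta},\qquad 0<\alpha<\pi .
\]
It therefore determines a point $(\alpha,\beta)$ of the cylinder
\[
   C=(0,\pi)\times\R/2\pi\Z .
\]
Let $X(K)\subset C$ be the set of all such points. The non-central abelian representations give the line $Z=\{\beta=0\}$. We put
\[
   D(K)=\{\,(\alpha,0)\in C : \Delta_K(e^{2i\alpha})=0\,\},\qquad \hX(K)=X(K)\cup D(K).
\]
An abelian representation can be a limit of irreducible ones only if it lies over $D(K)$; see \cite{Klassen}. So $\hX(K)$ is compact. It is also semi-algebraic, being the image of a semi-algebraic set of representations. Multiplying $\rho$ by the non-trivial character of the knot group with values in $\{\pm1\}$ shows that $X(K)$ and $\hX(K)$ are invariant under
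\[
   \tau(\alpha,\beta)=(\pi-\alpha,-\beta).
\]

\begin{definition}
A \emph{region} for $K$ is a component of $C\setminus(\hX(K)\cup Z)$. A \emph{free curve} is a smoothly embedded closed curve in $C\setminus \hX(K)$ that meets $Z$ just once, transversely.
\end{definition}

A free curve, less its point on $Z$, lies in a single region.

\begin{theorem}\label{thm:regions}
If $K$ is non-trivial, then a region that is invariant under $\tau$ contains no free curve.
\end{theorem}

Two known theorems appear here as extreme cases. Applied to the circle $\alpha=\pi/2$, Theorem~\ref{thm:regions} says that there is an irreducible representation with traceless meridian \cite[Theorem 7.17]{KM-sutures}. Applied to a circle close to $\alpha=0$, it says that a path joining the two ends of $C$ and missing $Z$ must meet $X(K)$. This is Zentner's theorem \cite{Zentner}; see also \cite{LPZ}. The second of these produces a piece of $\hX(K)$ that runs around the cylinder, but does not say where it is. Theorem~\ref{thm:regions} locates such a piece near the middle. For a connected sum we need this, because representations of the two summands can be combined only when they have the same $\alpha$.

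\subsection{Discussion}

The use of holonomy perturbations to move a test curve in the pillowcase goes back to Floer \cite{Braam-Donaldson}, and was developed for these purposes in \cite{KM-dehn,Zentner,Sivek-Zentner}. Perturbations along the boundary of the knot complement preserve area. They can therefore move the circle $\alpha=\pi/2$ only to curves that still cut $C$ into two parts of equal area, and the free curves that we shall find do not have that property.

We get around this by working with the closed manifold that defines the instanton knot homology of \cite{KM-sutures}. As observed there, its flat connections cover the circle $\alpha=\pi/2$ twice. By perturbing along a second torus, inside the closure, we push the two sheets in opposite directions, so that one gains the area that the other loses. A related doubling of curves, for a small perturbation in the pillowcase of a four-punctured sphere, is studied by Cazassus, Herald, Kirk and Kotelskiy \cite{CHKK}.

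The cases left in Theorem~\ref{thm:main} are limitations of the proof; we know of no example in which any of them occurs. In (ii), pieces of $\hX(K)$ attached to $D(K)$ might prevent a free curve from crossing $Z$ near the middle. In (i) and (iii), our argument produces a representation, but we cannot exclude that it is abelian.

\section{Perturbed flat connections on the closure}

\subsection{The closure and its Floer homology}

Let $E$ be the exterior of $K$. Let $F$ be a torus with an open disk removed, and let $a\subset F$ be a non-separating simple closed curve. Form
\[
   Y=E\cup (F\times S^1),
\]
attaching $\mu$ to the $S^1$ factor and $\lambda$ to $\partial F$. We take a $U(2)$ bundle on $Y$ whose first Chern class is dual to the curve $w=a\times\{\mathrm{point}\}$. Its instanton Floer homology, with complex coefficients and the determinant-one gauge group, is written $I_*(Y)_w$.

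Connections with fixed determinant can be treated as $\SU(2)$ connections on $Y\setminus w$ with holonomy $-1$ around $w$. All our perturbations will be supported away from $w$.

We need two facts. The first is from \cite[Section 7]{KM-sutures}. The knot homology $\mathit{KHI}(K)$ is the generalized eigenspace, for the eigenvalue $2$, of the point class acting on $I_*(Y)_w$. It has dimension at least $2$ if $K$ is non-trivial, and the generalized eigenspace for $-2$ is isomorphic to it. Thus we have:

\begin{theorem}[\cite{KM-sutures}]\label{thm:rank}
If $K$ is non-trivial, then $\dim I_*(Y)_w\ge4$.
\end{theorem}

The second fact is part of the construction of Floer homology; see \cite{Donaldson} or \cite[Section 3]{KM-knot}.

\begin{proposition}\label{prop:count}
Let the Chern--Simons functional be perturbed by a finite sum of cylinder functions. If all the critical points are irreducible and non-degenerate, then their number is at least $\dim I_*(Y)_w$.
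\end{proposition}

Indeed, a further perturbation that leaves the critical points unchanged makes the spaces of trajectories regular, and the homology of the resulting complex is independent of the perturbation. The perturbation is not required to be small. Smallness is used in the usual construction only to exclude reducible critical points, and here their absence is a hypothesis.

\subsection{Shears}

The diagonal flat connections on a $2$-torus $T^2$ are parametrized by
\[
   \T=\mathrm{Hom}(H_1(T^2),\R/2\pi\Z).
\]
Two points of $\T$ give isomorphic $\SU(2)$ connections when they agree up to sign. We call the four points with $z=-z$ \emph{central}. Let $v\in H_1(T^2)$ be primitive, let $v^*\in H^1(T^2;\Z)$ be its Poincar\'e dual, and let $h$ be a smooth, even, $2\pi$-periodic function. The map
\[
   S(z)=z+h'(z(v))\,v^*
\]
is called a \emph{shear}. It commutes with $z\mapsto -z$ and fixes the central points. It is the time-one map of the Hamiltonian $h(z(v))$.

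Take coordinates $(x,y,t)$ on $T^2\times[0,1]$ for which the $x$-circles represent $v$. Let $\nu(t)$ be a bump function of integral $1$. Let $\chi$ be the smooth class function on $\SU(2)$ with $\chi(e^{i\theta})=h(\theta)$, and consider a constant multiple of
\[
   A\longmapsto \int \chi\bigl(\mathrm{Hol}_{(y,t)}(A)\bigr)\,\nu(t)\,dy\,dt ,
\]
where the holonomy is taken around the $x$-circle at $(y,t)$. A partition of unity on the annulus expresses this as a finite sum of cylinder functions. We refer to $T^2\times[0,1]$, with this perturbation, as a \emph{layer}. The equation for a critical point in the layer has the form
\begin{equation}\label{eq:layer}
   F_A=\Xi(A)\,\nu(t)\,dy\wedge dt ,
\end{equation}
where $\Xi(A)$ is a constant times the gradient of $\chi$ at the holonomy around the $x$-circle through the given point. The next lemma is standard \cite{Braam-Donaldson,KM-dehn}.

\begin{lemma}\label{lem:layer}
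For a suitable choice of the constant, every solution of \eqref{eq:layer} is gauge-equivalent to a diagonal connection that is flat on each slice $T^2\times\{t\}$. If its holonomy at $t=0$ is $z$, then its holonomy at $t=1$ is $S(z)$, and the solution is determined up to gauge by $z$. If $z$ is not central, then neither is the holonomy on any slice.
\end{lemma}

\begin{proof}
The curvature has no $dx$ component, so the holonomy around the $x$-circles is a parallel section. If this section is $\pm1$, then $\Xi(A)=0$ and $A$ is flat. In this case $S(z)=z$, because $h'$ vanishes at $0$ and $\pi$.

Otherwise the section reduces $A$ to a $U(1)$ connection whose $x$-holonomy is a non-central constant $e^{iz(v)}$. Its curvature is then prescribed by $z(v)$, and Stokes' theorem shows that the angle of the $y$-holonomy changes by a fixed multiple of $h'(z(v))$. A $U(1)$ connection is determined by its curvature and its holonomy on generators of homology.
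\end{proof}

By stacking layers we can realize any composite of shears. Zentner \cite{Zentner} showed that such composites approximate area-preserving isotopies. We use this in the following form.

\begin{lemma}\label{lem:approx}
Let $\psi$ be the time-one map of a smooth Hamiltonian $H_t$ on $\T$ with $H_t(-z)=H_t(z)$. Then $\psi$ is a $C^1$ limit of composites of shears.
\end{lemma}

\begin{proof}
Approximate $H_t$, in the $C^3$ norm and uniformly in $t$, by a Hamiltonian that is piecewise constant in $t$ and is an even trigonometric polynomial on each time interval. The time-one maps converge in $C^1$. An even trigonometric polynomial is a finite sum of terms $c\cos(n\,z(v))$ with $v$ primitive, and the flow of each term consists of shears. By the Lie--Trotter product formula, the flow of the sum is a $C^1$ limit of composites of the flows of the terms.
\end{proof}

\subsection{The critical points}

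For the torus $\partial E$ we use the coordinates $(\alpha,\beta)$ on $\T$, so that $C$ is one half of $\T$. Let $f$ be a smooth, odd, $2\pi$-periodic function with $|f|<\pi/2$. It defines an immersed closed curve that goes twice around the cylinder:
\begin{equation}\label{eq:test}
   \gamma_f:\R/2\pi\Z\to C,\qquad \gamma_f(\theta)=\bigl(\tfrac{\pi}{2}+f(\theta),\,2\theta\bigr).
\end{equation}

\begin{proposition}\label{prop:two-points}
Let $\varphi$ be a composite of shears. Suppose that the curve $\varphi\circ\gamma_f$ lies in $C\setminus\hX(K)$, and that it meets $Z$ at exactly two values of $\theta$, transversely at both. Then $K$ is the unknot.
\end{proposition}

We shall prove this by finding a perturbation with at most two critical points, both irreducible and non-degenerate. The proposition then follows from Theorem~\ref{thm:rank} and Proposition~\ref{prop:count}.

Cut $Y$ open along the torus $a\times S^1$, which contains $w$, and call the result $W$. Cutting $F$ along $a$ gives a pair of pants $\Sigma$, with boundary $\partial F\cup a_1\cup a_2$. We orient $a$ so that $[\partial F]=[a_1]-[a_2]$. We regard $W$ as the union of four pieces:
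\begin{itemize}
\item the knot exterior $E$;
\item the product $\Sigma\times S^1$;
\item a stack of layers between these two, realizing $\varphi$ as we travel towards $E$;
\item one more layer, attached to $a_1\times S^1$.
\end{itemize}
Let $\theta$ and $\alpha$ denote the angles of the holonomies along $a_1$ and $S^1$. We choose the last layer to realize the shear
\[
   (\theta,\alpha)\longmapsto(\theta,\alpha-2f(\theta)).
\]
A critical point on $Y$ is a solution on $W$, together with an isomorphism between its restrictions to the two boundary tori. Because of $w$, this isomorphism is to match the holonomies along $a$, and to match the holonomies along $S^1$ with a change of sign.

\begin{lemma}\label{lem:critical}
There are at most two critical points, and they are irreducible. Each is diagonal on $W$, has non-central holonomy on every torus in the layers, and is glued by an element of $j\cdot U(1)$.
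\end{lemma}

\begin{proof}
Let $A$ be a critical point. It is flat on $\Sigma\times S^1$, with holonomy $e^{i\alpha}$ along $S^1$, say. The gluing condition requires $e^{i(\alpha-2f(\theta))}$ to be conjugate to $-e^{i\alpha}$. Since $|2f|<\pi$, this is impossible if $e^{i\alpha}=\pm1$. We may therefore take $0<\alpha<\pi$.

The class of $S^1$ is central in $\pi_1(\Sigma\times S^1)$, so $A$ is diagonal on this piece. Let $\theta$ and $\theta_2$ be its angles along $a_1$ and $a_2$. The gluing condition is now
\[
   \bigl(\theta,\ \alpha-2f(\theta)\bigr)=\pm\bigl(\theta_2,\ \alpha+\pi\bigr)\pmod{2\pi}.
\]
The plus sign is excluded, again because $|2f|<\pi$. So
\begin{equation}\label{eq:gluing}
   \theta_2=-\theta,\qquad \alpha=\tfrac{\pi}{2}+f(\theta),
\end{equation}
and the gluing isomorphism reverses the diagonal circle. It therefore lies in $j\cdot U(1)$, which makes $A$ irreducible.

The angle along $\partial F$ is $\theta-\theta_2=2\theta$. Hence the holonomy on $\partial F\times S^1$ is $\gamma_f(\theta)$, and by Lemma~\ref{lem:layer} the holonomy on $\partial E$ is $\varphi(\gamma_f(\theta))$. This point is not in $X(K)$, so the flat connection on $E$ is abelian and the point lies on $Z$. There are two such values of $\theta$.

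For each of them, the connection on $W$ is diagonal and is determined up to gauge. Its stabilizer $U(1)$ acts on the possible gluing isomorphisms by conjugation, and this action is transitive on $j\cdot U(1)$. So each value of $\theta$ gives at most one critical point.
\end{proof}

\subsection{Non-degeneracy}

\begin{lemma}
The critical points in Lemma~\ref{lem:critical} are non-degenerate.
\end{lemma}

\begin{proof}
Let $A$ be one of them, and let $b$ be a solution of the linearized equation. We must show that $b=d_A\xi$ for some $\xi$. Outside the layers the equation is $d_Ab=0$. In a layer it is
\begin{equation}\label{eq:linear}
   d_Ab=\Xi'(b)\,\nu(t)\,dy\wedge dt ,
\end{equation}
where the value of $\Xi'(b)$ at a point depends only on the pull-back of $b$ to the $x$-circle through that point.

The adjoint bundle splits as $\ell\oplus V$, where $\ell$ is the diagonal line and $V$ is the off-diagonal plane. The linearized equation respects this splitting. This is because it commutes, on $W$, with the constant gauge transformation $i$, which fixes $A$ and acts as $+1$ on $\ell$ and $-1$ on $V$. So we treat the two summands separately.

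Suppose first that $b$ takes values in $V$. On a torus with non-central holonomy, the cohomology with coefficients in $V$ vanishes in all degrees. In a layer, \eqref{eq:linear} shows that $b$ is closed on each slice. There is therefore a unique $\xi$, smooth in $t$, such that $b-d_A\xi=u\,dt$ for some section $u$. This form also satisfies \eqref{eq:linear}, by gauge invariance, and it vanishes along the $x$-circles. Thus it is closed. It follows that $u$ is parallel on each slice, and so $u=0$.

On $\Sigma\times S^1$ the cohomology with coefficients in $V$ vanishes, because the $S^1$ factor acts by a non-trivial rotation. On $E$ the connection is abelian, with boundary holonomy a point $(\alpha_0,0)$ of $C\setminus D(K)$. Since $e^{2i\alpha_0}$ is neither $1$ nor a root of $\Delta_K$, we have $H^1(E;V)=0$. So $b$ has a primitive on every piece. These primitives agree on the common tori, where $V$ has no non-zero parallel sections.

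Now suppose that $b$ takes values in $\ell$, so that on $W$ it is a real $1$-form. It is closed on $E$, on $\Sigma\times S^1$, and on every slice of the layers. By \eqref{eq:linear} and Stokes' theorem, its periods at the two ends of a layer are related by the derivative of the corresponding shear. Let $\dot\theta$, $\dot\theta_2$ and $\dot\alpha$ be its periods on $\Sigma\times S^1$. The gluing reverses $\ell$, so these satisfy the linearization of \eqref{eq:gluing}:
\[
   \dot\theta_2=-\dot\theta,\qquad \dot\alpha=f'(\theta)\dot\theta .
\]
The periods on $\partial E$ are therefore given by the vector $\dot\theta\cdot(\varphi\circ\gamma_f)'(\theta)$. This vector is tangent to $Z$, because $\lambda$ bounds in $E$. By transversality, $\dot\theta=0$.

All the periods on the slices now vanish. So the right-hand side of \eqref{eq:linear} is zero and $b$ is closed. The homology group $H_1(W;\R)$ is generated by $\mu$, $a_1$ and $a_2$, so $b=d\xi$ on $W$. To be a section of $\ell$ over $Y$, the function $\xi$ must take opposite values on the two boundary tori. The sum of its values there is a constant, and we can make that constant zero by adding a constant to $\xi$.
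\end{proof}

This completes the proof of Proposition~\ref{prop:two-points}.

\section{Regions in the pillowcase}

\subsection{A standard position for two curves and an arc}

For $0<\epsilon<\pi/2$, let $\Gamma_\epsilon\subset C$ be the graph made from the two circles $\alpha=\pi/2\pm\epsilon$ and the segment
\[
   \delta_\epsilon=\{\,\beta=0,\ |\alpha-\pi/2|\le\epsilon\,\}
\]
that joins them.

\begin{lemma}\label{lem:moser}
Let $c_-$ and $c_+=\tau(c_-)$ be disjoint, smoothly embedded, essential closed curves in $C$. Let $\delta$ be an embedded arc joining them, transverse to them at its ends and otherwise disjoint from them. Then for some $\epsilon$ there is an even Hamiltonian on $\T$ whose time-one map $\psi$ preserves $C$, carries the two circles of $\Gamma_\epsilon$ to $c_\pm$, and carries $\delta_\epsilon$ to $\delta$.
\end{lemma}

\begin{proof}
The graph $\Gamma=c_-\cup\delta\cup c_+$ cuts $C$ into two outer annuli and a disk. The annuli are exchanged by $\tau$, so they have the same area for the form $\omega=d\alpha\wedge d\beta$. We can therefore choose $\epsilon$ so that the three faces of $\Gamma_\epsilon$ have the same areas as those of $\Gamma$.

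Choose a compactly supported diffeomorphism $k$ of $C$ taking $\Gamma_\epsilon$ to $\Gamma$. After composing it with Dehn twists in one of the outer annuli, we can assume that it is isotopic to the identity with compact support.

The form $k^*\omega-\omega$ has integral zero on each face of $\Gamma_\epsilon$. It is therefore $d\eta$ for a compactly supported $1$-form $\eta$ whose integral around each of the two circles is zero. Subtracting an exact form, we can arrange that $\eta$ pulls back to zero on each edge of $\Gamma_\epsilon$. Moser's vector field for the path $\omega+t\,d\eta$ is then tangent to the edges and vanishes at the vertices. Composing $k$ with its flow gives an area-preserving map $\psi$ that still takes $\Gamma_\epsilon$ to $\Gamma$.

Moser's argument with a parameter shows that $\psi$ is isotopic to the identity through compactly supported area-preserving maps. This isotopy is generated by closed, compactly supported $1$-forms on $C$. Such forms are exact, and their primitives are constant near each end. The primitives extend to even functions on $\T$.
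\end{proof}

\subsection{Proof of Theorem~\ref{thm:regions}}

Let $U$ be a $\tau$-invariant region and let $c$ be a free curve in $U$. We will show that $K$ is the unknot. The curve $\tau(c)$ is also a free curve in $U$. After exchanging the two if necessary, and making a small isotopy, we can suppose that $c$ is transverse to $\tau(c)$ and meets $Z$ at a point $(\alpha_1,0)$ with $\alpha_1<\pi/2$.

Let $O$ be the component of $C\setminus(c\cup\tau(c))$ that contains the end $\alpha\to0$. Its boundary is a piecewise smooth essential simple closed curve. The part of $Z$ with $\alpha>\alpha_1$ lies on the other side of $c$, so this boundary meets $Z$ only at $(\alpha_1,0)$. Push the boundary slightly into $O$ and smooth it. The result is a free curve $c_-$ in $U$.

The curve $c_-$ lies to the left of $c$, while $c_+=\tau(c_-)$ lies to the right of $c$. So $c_-$ and $c_+$ are disjoint. They are both in the connected open set $U$, so we can join them by an arc $\delta\subset U$ of the sort required in Lemma~\ref{lem:moser}. Let $\psi$ and $\epsilon$ be as in that lemma. A neighborhood of $\delta_\epsilon$ is then mapped by $\psi$ into $U$.

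Take a small $\eta>0$, and choose a smooth, odd, $2\pi$-periodic function $f$ with
\[
   |f|\le\epsilon,\qquad f=\epsilon\ \text{ on }\ [\eta,\pi-\eta].
\]
The curve $\gamma_f$ of \eqref{eq:test} runs almost once around the circle $\alpha=\pi/2+\epsilon$, and almost once around the circle $\alpha=\pi/2-\epsilon$. The rest of it lies within distance $2\eta$ of $\delta_\epsilon$. For small $\eta$, the curve $\psi\circ\gamma_f$ therefore misses $\hX(K)$ and meets $Z$ exactly twice, transversely: once on $c_+$ and once on $c_-$.

Since $\hX(K)$ is compact, these properties are open in the $C^1$ topology. By Lemma~\ref{lem:approx} they hold also for $\varphi\circ\gamma_f$, for some composite of shears $\varphi$. Proposition~\ref{prop:two-points} now shows that $K$ is the unknot. \qed

\section{Connected sums}

\subsection{Crossing a parallelogram}

Fix integers $m\ge2$ and $Q\ge1$, not necessarily coprime, and set
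\[
   L=\{\,2m\alpha+Q\beta\in2\pi\Z\,\}\subset C .
\]
This is a $\tau$-invariant union of parallel lines. It meets $Z$ at the points $(\alpha_s,0)$, where $\alpha_s=\pi s/m$. With $\zeta=e^{2\pi i/m}$, the point $(\alpha_s,0)$ belongs to $D(K)$ when $\Delta_K(\zeta^s)=0$. If $X(K)$ misses $L$, then
\begin{equation}\label{eq:onL}
   \hX(K)\cap L\subset D(K).
\end{equation}

We cut $C$ open along $Z$, and regard $\hX(K)$ as a subset of the infinite strip $\R\times[0,2\pi]$. A point of $Z$ thus appears on both edges of the strip. The segments
\[
   \ell_k=\{\,2m\alpha+Q\beta=2\pi k,\ \ 0\le\beta\le2\pi\,\}
\]
run from $(\alpha_k,0)$ to $(\alpha_{k-Q},2\pi)$. Let $\Pi_k$ be the closed parallelogram between $\ell_k$ and $\ell_{k+1}$. The involution is now $\tau(\alpha,\beta)=(\pi-\alpha,2\pi-\beta)$, and
\begin{equation}\label{eq:mirror}
   \tau(\ell_k)=\ell_{m+Q-k},\qquad \tau(\Pi_k)=\Pi_{m+Q-1-k}.
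\end{equation}

\begin{definition}
We say that $K$ \emph{crosses} $\Pi_k$ if there is a path in $\hX(K)\cap\Pi_k$ from the closed bottom edge of $\Pi_k$ to the closed top edge.
\end{definition}

If $K$ crosses $\Pi_k$, then it also crosses $\tau(\Pi_k)$.

\begin{proposition}\label{prop:crossing}
Let $K$ be non-trivial, and suppose that $X(K)$ misses $L$. Let $j$ be an integer with $1\le j\le m/2$ and $\Delta_K(\zeta^j)\ne0$. Then $K$ crosses $\Pi_k$ for some $k$ with
\[
   j\le k\le m-j+Q-1 .
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the complement of $\hX(K)$ in $\R\times(0,2\pi)$. By \eqref{eq:onL}, it contains the interior of every $\ell_k$.

We claim that if $K$ does not cross $\Pi_k$, then the interiors of $\ell_k$ and $\ell_{k+1}$ lie in the same component of $\Omega$. The set $\hX(K)\cap\Pi_k$ is compact and semi-algebraic, so it has finitely many components and they are path-connected. Let $B_0$ be the union of the bottom edge and the components that meet it. Let $B_1$ be the union of the top edge and the other components. These are disjoint compact sets. Neither of them separates the two open sides of $\Pi_k$, since we can go from one side to the other along the opposite edge. By the Phragm\'en--Brouwer property of the disk, their union does not separate the two sides either. This proves the claim.

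Suppose now that $K$ crosses none of the parallelograms in the given range. Then the interiors of $\ell_j,\dots,\ell_{m-j+Q}$ all lie in one component $U$ of $\Omega$. By \eqref{eq:mirror}, $U$ is invariant under $\tau$.

The point $(\alpha_j,0)$ lies on $L$ and is not in $D(K)$, so it is not in $\hX(K)$. Its two copies in the strip are the bottom end of $\ell_j$ and the top end of $\ell_{j+Q}$. We can therefore join them by an embedded arc in $U$, and this closes up to a smooth curve that crosses $Z$ once, transversely.

The curve may leave the range $0<\alpha<\pi$. To correct this, apply a diffeomorphism $\R\to(0,\pi)$ to the $\alpha$ coordinate, commuting with $\alpha\mapsto\pi-\alpha$ and equal to the identity on an interval that contains $\alpha_j$ and the projection of $\hX(K)$. We obtain a free curve in a $\tau$-invariant region, contrary to Theorem~\ref{thm:regions}.
\end{proof}

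\subsection{Adding two crossings}

Let $K=K_1\#K_2$. Its group is the amalgam of the groups of $K_1$ and $K_2$ along the meridian, and its longitude is the product of their longitudes. Two representations that agree on the meridian can therefore be combined. Taking one of them to be abelian shows that $X(K_i)\subset X(K)$. More generally, since a point of $D(K_i)$ is realized by an abelian representation, we have the following rule:
\begin{equation}\label{eq:sum}
\begin{minipage}{0.85\textwidth}
if $(\alpha,\beta_i)\in\hX(K_i)$ for $i=1,2$, and at least one of the two points is in $X(K_i)$, then $(\alpha,\beta_1+\beta_2)\in X(K)$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:adding}
Suppose that $X(K)$ misses $L$, and that $K_i$ crosses $\Pi_{k_i}$ for $i=1,2$. Let $s$ be an integer such that both of the numbers $h_i=k_i-s$ lie in the interval $[0,Q-1]$. Then one of the following holds:
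\begin{enumerate}
\item[(1)] $h_1=h_2=Q-1$, and $\zeta^{s-1}$ is a root of both $\Delta_{K_1}$ and $\Delta_{K_2}$;
\item[(2)] $h_1=h_2=0$, and $\zeta^{s+1}$ is a root of both;
\item[(3)] $\{h_1,h_2\}=\{0,Q-1\}$, and $\zeta^{s}$ is a root of both.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Pi_{k_i}$ we use the coordinates
\[
   u_i=2m\alpha+Q\beta-2\pi k_i,\qquad v_i=Q\beta-2\pi h_i ,
\]
so that $0\le u_i\le2\pi$ and
\begin{equation}\label{eq:alpha}
   2m\alpha=2\pi s+u_i-v_i .
\end{equation}
The path for $K_i$ contains a subpath on which $0\le v_i\le 2\pi$, with one end at $v_i=0$ and the other at $v_i=2\pi$.

Draw the first subpath in the square $[0,2\pi]^2$ using the coordinates $(u_1,v_1)$. Draw the second in the same square using $(2\pi-v_2,\,2\pi-u_2)$. The first joins the bottom of the square to the top, and the second joins the right side to the left. So they meet. We obtain points of $\hX(K_1)$ and $\hX(K_2)$ with
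\[
   u_1+v_2=2\pi,\qquad u_2+v_1=2\pi .
\]
By \eqref{eq:alpha} these two points have the same $\alpha$. Writing them as $(\alpha,\beta_i)$, we have
\[
   2m\alpha+Q(\beta_1+\beta_2)\equiv u_1+v_2\equiv0\pmod{2\pi}.
\]
The point $(\alpha,\beta_1+\beta_2)$ is therefore on $L$, and so is not in $X(K)$.

By \eqref{eq:sum}, both points belong to the sets $D(K_i)$. In particular, each $\beta_i$ is $0$ or $2\pi$. This means that each pair $(v_i,h_i)$ is either $(0,0)$ or $(2\pi,Q-1)$. If both are $(2\pi,Q-1)$, then $u_1=0$ and $\alpha=\alpha_{s-1}$. If both are $(0,0)$, then $u_1=2\pi$ and $\alpha=\alpha_{s+1}$. If there is one of each, then $u_1=v_1$ and $\alpha=\alpha_s$. These are the three cases.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $K=K_1\#K_2$ be a sum of non-trivial knots, of total genus $g$, and suppose that $X(K)$ misses $L$.
\begin{enumerate}
\item[(a)] If $m$ is even, then $Q=1$, and $-\zeta$ is a root of both $\Delta_{K_1}$ and $\Delta_{K_2}$.
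\item[(b)] If $m$ is odd and $\Phi_m$ does not divide $\Delta_K$, then $Q\le2$, $m$ is divisible by $3$, and $\Phi_{m/3}$ divides both $\Delta_{K_1}$ and $\Delta_{K_2}$.
\item[(c)] In all cases, $Q\le2g+3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $X(K_i)$ misses $L$, and $\Delta_K=\Delta_{K_1}\Delta_{K_2}$. So Proposition~\ref{prop:crossing} applies to both summands whenever $1\le j\le m/2$ and $\Delta_K(\zeta^j)\neq0$.

(a) Take $j=s=m/2$, which is allowed because $\Delta_K(-1)\neq0$. Each $K_i$ crosses some $\Pi_{s+h_i}$ with $0\le h_i\le Q-1$. By \eqref{eq:mirror} we may replace $h_i$ by $Q-1-h_i$, so we can arrange that
\[
   h_1\le (Q-1)/2\le h_2 .
\]
Case (3) of Lemma~\ref{lem:adding} is impossible, since $\zeta^s=-1$. Each of the cases (1) and (2) forces $Q=1$, and makes $-\zeta^{\pm1}$ a root of both polynomials. These two numbers are complex conjugates, so $-\zeta$ is a root of both.

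(b) Take $j=s=(m-1)/2$. Then $\zeta^s$ and $\zeta^{s+1}$ are primitive $m$-th roots of unity, and so are not roots of $\Delta_K$. Each $K_i$ crosses some $\Pi_{s+h_i}$ with $0\le h_i\le Q$. This time we may replace $h_i$ by $Q-h_i$, so we can arrange that $h_i\le Q/2$. In particular $h_i\le Q-1$, and Lemma~\ref{lem:adding} applies.

Only case (1) is possible. It gives $Q-1\le Q/2$, so $Q\le2$. It also says that $\zeta^{(m-3)/2}$ is a root of both polynomials. This root of unity has order $m/\gcd(m,3)$, and its order cannot be $m$. The conclusion follows.

(c) Let $j$ be the largest integer with $j\le m/2$ and $\Delta_K(\zeta^j)\ne0$. Since $\Delta_K(1)=\pm1$, no root of unity of prime order is a root of $\Delta_K$, and so $j\ge1$. Put $R=m-2j$. The numbers $\zeta^n$ with $j<n<m-j$ are distinct roots of $\Delta_K$, so $R\le 2g+1$. It is enough to obtain a contradiction from the assumption $Q\ge R+3$.

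Using Proposition~\ref{prop:crossing} and \eqref{eq:mirror}, we find that $K_i$ crosses some $\Pi_{k_i}$ with
\[
   (m+Q-1)/2\le k_i\le m-j+Q-1 .
\]
We may suppose $k_1\le k_2$. Then
\[
   k_2-k_1\le (R+Q-1)/2\le Q-2 .
\]
If $k_1<k_2$, take $s=k_1$; then $h_1=0$ and $0<h_2<Q-1$. If $k_1=k_2$, take $s=k_1-1$; then $h_1=h_2=1$, and $0<1<Q-1$. In neither case does any alternative of Lemma~\ref{lem:adding} hold.
\end{proof}

\subsection{Proofs of the main results}

Passing to the mirror image changes the sign of the slope and does not change any Alexander polynomial. So we assume throughout that $p\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $p/q>2$ by \cite{KM-dehn}. In particular, the integer $m$ of \eqref{eq:m} is at least $2$. The hypothesis says that $X(K)$ misses the set $\{p\alpha+q\beta\in2\pi\Z\}$.

If $p$ is even, this set is $L$, with $Q=q$. If $p$ is odd, then $\tau$ carries it to $\{p\alpha+q\beta\in\pi+2\pi\Z\}$, which $X(K)$ therefore misses also. The union of the two sets is $L$, with $Q=2q$. In both cases Proposition~\ref{prop:sum} applies.

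If $m$ is even, then $p$ is even, and part (a) gives (i). If $m$ is odd and $\Phi_m$ divides $\Delta_K$, then part (c) gives (ii). In the remaining case, part (b) gives (iii). Here we note that $Q\le2$ implies $q=1$, because $q$ is odd when $p$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
Parts (a) and (b) are immediate from the theorem.

For (c), consider the order $d$ of the root of unity that appears in each case of the theorem. In cases (ii) and (iii), $d$ is odd. In case (i), $d=m$ if $m$ is divisible by $4$, and otherwise $d=m/2$ is odd. So $d$ is never $2$ modulo $4$.

For (d), observe that $\Phi_d$ is irreducible, so it divides the Alexander polynomial of some prime summand and has degree at most $6$. Also $\Phi_d(1)=\pm1$, so $d$ is neither $1$ nor a prime power. This leaves $d=6,10,12,14$ or $18$, and of these only $12$ is not $2$ modulo $4$. We are then in case (i) with $m=12$, and the slope is $\pm24$.
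\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SO3}]
The case $p=0$ follows from \cite{KM-dehn}. Otherwise, apply Proposition~\ref{prop:sum}(a) with $m=p$ and $Q=2q$. Since $m$ is even and $Q\ge2$, the set $X(K)$ must meet $L$. There is therefore an irreducible representation $\rho$ of the knot group with
\[
   \rho(\mu^p\lambda^q)=\pm1 .
\]
Its image in $\SO(3)$ descends to $\pi_1(K(p/q))$. An abelian quotient of a knot group is cyclic, and if the image in $\SO(3)$ were cyclic then $\rho$ would be reducible. So the image is non-abelian.
\end{proof}

\end{document}
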